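\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\s{{\sigma}}
\def\ve{{\varepsilon}}
\def\CA{{\mathcal A}}
\def\CH{{\mathcal H}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CR{{\mathcal R}}
\def\CV{{\mathcal V}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\MM{{\mathbb M}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\proj{\operatorname{proj}}
\def\sym{\operatorname{sym}}

\begin{document}

\title[On the Khavinson--Shapiro conjecture]
{On the Khavinson--Shapiro Conjecture in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet problem, harmonic polynomials, ellipsoid, spherical
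harmonics, Sobolev orthogonal polynomials}
\subjclass{31B05, 31B20, 33C55, 42C05}

\begin{abstract}
Let $\Omega$ be a bounded domain in $\RR^d$, $d\ge 3$, on which the Dirichlet
problem with polynomial data always has a polynomial solution. It is proved
that $\Omega$ is an ellipsoid if the degree of the solution is at most a
constant multiple of the degree of the data, and, with no condition on the
degree, if $\Omega$ is a domain of revolution.
\end{abstract}

\maketitle

\section{Introduction}

In answer to a question that came from a Galerkin method for the Poisson
equation \cite{AH}, Xu \cite{X} found an explicit orthogonal basis of
polynomials for the inner product
\begin{equation}\label{eq:ip}
 \langle f,g\rangle_\psi := \int_\Omega \Delta(\psi f)\,\Delta(\psi g)\,dx
\end{equation}
when $\Omega$ is the unit ball and $\psi=1-\|x\|^2$. Behind both the method
and the basis lies the fact that $q\mapsto\Delta(\psi q)$ maps the polynomials
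onto themselves, so that the ball has the property
\begin{equation}\tag{KS}
 \text{every polynomial agrees on $\partial\Omega$ with a harmonic polynomial.}
\end{equation}
Every ellipsoid has this property, and Khavinson and Shapiro \cite{KS}
conjectured in 1992 that no other bounded domain does. This paper is concerned
with their conjecture in $\RR^d$, $d\ge3$.

In the plane the conjecture was first studied under conditions on the degree
of the solution \cite{CS,PS,KSt}, and it has now been proved by Shao and Zhan
\cite{SZ}, who use the representation of harmonic polynomials as
$A(z)+B(\bar z)$. Much less is known for $d\ge 3$. The problem is to show that
a real polynomial $\psi$ has degree at most two if every polynomial can be
written as $f=\psi q+u$ with $u$ harmonic; see \cite{R2}. Render proved this
when the leading form of $\psi$ has a nonconstant nonnegative factor \cite{R1},
and for certain products of three or more factors \cite{R3}. Lundberg and
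Render \cite{LR} proved it, by counting dimensions, when
$\deg u\le\deg f+C$. The count says nothing when $\deg u\le C\deg f$ with $C$
large, and under that bound the statement is false for complex $\psi$. The
difficulty is caused by the harmonic polynomials that are divisible by the
leading form of $\psi$. These are poorly understood even for a circular cone
in $\RR^3$; see \cite{MW,G}.

Our main result, proved in Section 5, is that a bounded domain satisfying (KS)
with $\deg u\le C\deg f$, for any constant $C$, is an ellipsoid. Nothing is
assumed about the boundary. The proof rests on a lemma on billiards in Section
2. It is used in Section 3 to show that only a vanishing proportion of the
spherical harmonics of degree $n$ can be zero on a curved cone, and again in
Section 4 to treat leading forms that are products of linear factors. In
Section 6 we prove the conjecture, with no condition on the degree, for all
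domains of revolution. We do not settle the conjecture in general: what is left
open is the possibility of a domain without an axis of rotation on which the
degree of the solution grows faster than linearly.

\section{Reflections in an Algebraic Hypersurface}

Throughout the paper $d\ge3$. Let $\Pi^d$ be the ring of polynomials in $d$
variables with complex coefficients and $\Pi_n^d$ the subspace of degree at
most $n$. Let $\CH^d$ be the space of all harmonic polynomials,
$\CH_{\le n}^d=\CH^d\cap\Pi_n^d$, and let $\CH_n^d$ consist of those that are
homogeneous of degree $n$. The homogeneous parts of $\psi$ and $u$ are denoted
by $\psi_k$ and $u_k$. For $x,y\in\CC^d$ we write $x\cdot y=\sum x_jy_j$, and
we call $\zeta\ne0$ null if $\zeta\cdot\zeta=0$.

Let $\psi$ be a square-free polynomial of degree $m\ge1$, with zero set
$Z(\psi)\subset\CC^d$. A point $p\in Z(\psi)$ is {\it ordinary} if
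$\nabla\psi(p)\cdot\nabla\psi(p)\ne0$. At such a point there is a normal $\nu$
with $\nu\cdot\nu=1$, and the reflection in the tangent hyperplane is
$$
  \s_p(x)=x-2\big((x-p)\cdot\nu\big)\nu .
$$
We let these reflections act on one of two connected complex manifolds $\CL$:
\begin{enumerate}
\item[(a)] the manifold of null lines $x+\CC\zeta$, where $\zeta$ is null;
\item[(b)] if $\psi$ is homogeneous, the Grassmannian of planes through the
origin of $\CC^d$.
\end{enumerate}
An element $\ell\in\CL$ is {\it regular} if it meets $Z(\psi)$ in exactly $m$
points, all of them ordinary; in case (b) points are counted in projective
space. The other elements form an analytic subset of $\CL$, given locally by
the vanishing of a leading coefficient, a discriminant or a resultant. A
regular $\ell$ meets $Z(\psi)$ transversally, so its $m$ reflections $\s_p\ell$,
$p\in\ell\cap Z(\psi)$, are locally holomorphic functions of $\ell$. Let
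$\CL(k)$ be the union of all sets of at most $k$ regular elements that are
closed under these reflections.

\begin{lem}\label{lem:billiard}
Suppose that, for some $k$, the set $\CL(k)$ has an interior point in case
{\rm(a)}, or meets the real Grassmannian in a set that is not of measure zero
in case {\rm(b)}. Then each irreducible component of $Z(\psi)$ is a hyperplane
or, in case {\rm(a)} only, a complex sphere $(x-a)\cdot(x-a)=c$.
\end{lem}

\begin{proof}
Let $\CL_0=\CL$, and let $\CL_j$ be the set of $\ell$ such that all elements
obtained from $\ell$ by fewer than $j$ reflections are regular. Then
$\CL_j\setminus\CL_{j+1}$ is an analytic subset of $\CL_j$, and it is proper
since $\CL(k)\subset\CL_{j+1}$. By induction $\CL_j$ is open, dense and
connected. Consider the $\ell\in\CL_k$ from which at most $k$ distinct
elements, $\ell$ included, are obtained by at most $k$ reflections. They form
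an analytic subset of $\CL_k$ that contains $\CL(k)$, and by the hypothesis
this subset is all of $\CL_k$. It follows that there is no chain of distinct
elements $\ell_0,\ldots,\ell_k$ of $\CL$ with $\ell_j=\s_{p_j}\ell_{j-1}$,
where $p_j$ is an ordinary point at which $\ell_{j-1}$ meets $Z(\psi)$
transversally. Indeed, such a chain would survive a small perturbation that
moves $\ell_0$ into $\CL_k$.

Let $p$ be an ordinary point, $H$ the Hessian of $\psi$ at $p$, and $v$ a
tangent vector at $p$, null in case (a). We claim that $v\cdot Hv=0$. If not,
multiply $\psi$ and $v$ by constants so that $\nabla\psi(p)=\nu$ and
$v\cdot Hv=-2$. Start from $p_0=p$ in a direction $v_0=v+\ve\nu+O(\ve^2)$,
which can be chosen null in case (a) because $v\cdot\nu=0$. Suppose that
$p_j\in Z(\psi)$ and $v_j$ satisfy
\begin{equation}\label{eq:chain}
  p_j=p+j\ve v+O(\ve^2),\qquad v_j=v+(2j+1)\ve\nu+O(\ve^2).
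\end{equation}
Then $\psi(p_j+tv_j)=t\,[\ve-t+O(\ve^2+|t|^2)]$ has a simple zero
$t=\ve+O(\ve^2)$, which defines $p_{j+1}$. There
$\nabla\psi(p_{j+1})\cdot v_j=-\ve+O(\ve^2)$, so the reflected direction is
$v_{j+1}=v_j+2\ve\nu+O(\ve^2)$. Thus \eqref{eq:chain} holds for $0\le j\le k$,
and for small $\ve>0$ the lines $p_j+\CC v_j$ are distinct. In case (b),
Euler's formula gives $p\cdot\nu=0$ and $p\cdot Hp=0$, so $p$, $v$, $\nu$ are
linearly independent. The planes spanned by $p_j$ and $v_j$ are then distinct,
since
$$
  p_j\wedge v_j=p\wedge v+(2j+1)\ve\,p\wedge\nu+O(\ve^2).
$$
In either case we have a forbidden chain, which proves the claim.

Each component of $Z(\psi)$ has ordinary points, as it is met by any regular
$\ell$. Near such a point the claim says that the second fundamental form is a
multiple of $v\cdot v$, that is, $d\nu=\kappa\,dx$, with $\kappa=0$ in case
(b). Hence $d\kappa\wedge dx=0$. Since $d-1\ge2$, it follows that $\kappa$ is
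constant, and then so is $\nu-\kappa x$. The component is a hyperplane if
$\kappa=0$ and a sphere otherwise.
\end{proof}

\section{Spherical Harmonics Vanishing on a Cone}

Let $\varphi$ be a nonzero real homogeneous polynomial and let
$$
  \CK_n(\varphi):=\CH_n^d\cap\varphi\,\Pi^d .
$$
If $\varphi$ is linear, this is about half of $\CH_n^d$, whose dimension is of
order $n^{d-2}$. We will show that for a curved cone the proportion tends to
zero. To this end we measure how much of an element of $\CK_n(\varphi)$ can
concentrate on one great circle. The Gaussian beams used below are a standard
tool \cite{Ra}, and the reflection of semiclassical mass at a hypersurface on
which eigenfunctions vanish is a known principle; see \cite{GL,TZ}. We prove
what we need directly, and combine it with information from the nonreal points
of the cone.

Let $\lambda=(d-2)/2$ and $\TT=\RR/2\pi\mathbb Z$. For $g\in O(d)$ we use on
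$S^{d-1}$ the coordinates
$$
  x_g(\theta,y)=g\big(\sqrt{1-\|y\|^2}\cos\theta,\sqrt{1-\|y\|^2}\sin\theta,
  y\big),\qquad \theta\in\TT,\quad y\in\RR^{d-2},\ \|y\|<1,
$$
around the oriented great circle $\g_g(\theta)=x_g(\theta,0)$. The surface
measure is then $d\omega=d\theta\,dy$, and the spherical Laplacian is
$$
 \Delta_0=\frac{1}{1-\|y\|^2}\,\partial_\theta^2
   +\sum_{i,j}\partial_{y_i}(\delta_{i,j}-y_iy_j)\partial_{y_j}.
$$
Let $Y_n\in\CK_n(\varphi)$, with $\int|Y_n|^2d\omega=1$, be given for $n$ in an
infinite set. Define
$$
  U_{g,n}(\theta,\eta):=n^{-\lambda/2}e^{-in\theta}
     Y_n\big(x_g(\theta,\eta/\sqrt n)\big),\qquad \|\eta\|<\sqrt n,
$$
and extend it by zero to a unit vector of $L^2(\TT\times\RR^{d-2})$. To avoid
repeated passage to subsequences, we take limits in $n$ along a fixed free
ultrafilter. Let $U_g$ be the weak limit of $U_{g,n}$.

For $\phi\in C_c^\infty(\TT\times\RR^{d-2})$ and large $n$, let
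$\Phi_{g,n}[\phi]$ be the function $n^{\lambda/2}e^{-in\theta}
\phi(\theta,\sqrt n\,y)$ on the sphere, so that
$\int Y_n\Phi_{g,n}[\phi]\,d\omega=\iint U_{g,n}\phi$. The formula for
$\Delta_0$ gives
\begin{equation}\label{eq:beam}
 \tfrac1n\big(\Delta_0+n(n+d-2)\big)\Phi_{g,n}[\phi]
   =\Phi_{g,n}\big[(L-2i\partial_\theta)\phi+O(1/n)\big],
\end{equation}
where $L=\Delta_\eta-\|\eta\|^2+d-2$. The error is supported in the support of
$\phi$, and it is uniform for $\phi$ in a bounded subset of $C_c^\infty$.

\begin{lem}\label{lem:mass}
The function $U_g$ satisfies $2i\partial_\theta U_g+LU_g=0$ and is continuous
in $\theta$ with values in $L^2(\RR^{d-2})$. The number
$M(\g_g):=\int|U_g(\theta,\eta)|^2d\eta$ depends only on the oriented circle
$\g_g$. If $\g_1,\ldots,\g_k$ lie in distinct planes, then
$2\pi\sum_jM(\g_j)\le1$.
\end{lem}

\begin{proof}
Integrating \eqref{eq:beam} against $Y_n$ gives the equation. The Hermite
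functions satisfy $Lh_\a=-2|\a|h_\a$, so that
$U_g=\sum_\a c_\a e^{-i|\a|\theta}h_\a(\eta)$ with $\sum|c_\a|^2<\infty$. This
proves the continuity and shows that $M$ does not depend on $\theta$. Another
choice of $g$ for the same oriented circle shifts $\theta$, applies an
orthogonal map to $\eta$ and multiplies $U_g$ by a constant of modulus one.

For the last statement, choose compact sets $I_j\subset\TT$ that avoid the
finitely many points where $\g_j$ meets the other circles. For fixed $R$ and
large $n$ the tubes $\{\theta\in I_j,\ \|y\|\le R/\sqrt n\}$ are disjoint. By
the weak lower semicontinuity of the norm, the integrals of $|U_{g_j}|^2$ over
$I_j\times\{\|\eta\|\le R\}$ have sum at most $1$. Now let $I_j$ and $R$
increase.
\end{proof}

\begin{lem}\label{lem:real}
If $M(\g)>0$, then the restriction of $\varphi$ to the plane of $\g$ is zero or
a product of real linear forms.
\end{lem}

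\begin{proof}
We may take $g=I$. Use the coordinates $z=x_1+ix_2$, $w=x_1-ix_2$ and
$y=(x_3,\ldots,x_d)$ on $\CC^d$, and let
$$
 V_n(\tau,\eta):=n^{-\lambda/2}\,Y_n\big|_{z=1,\,w=\tau,\,y=\eta/\sqrt n}
   =\sum_{j,\a}v_{j,\a}^{n}\tau^j\eta^\a .
$$
We first show that $V_n$ is locally bounded on
$\{|\tau|<1\}\times\CC^{d-2}$, uniformly in $n$. The addition formula for
spherical harmonics \cite{DX} extends to complex points as a polynomial
identity. Together with the generating function of the Gegenbauer polynomials,
it gives
$$
  |Y_n(x)|^2\le c\,(n+\lambda)\sum_{j=0}^na_ja_{n-j}A^{n-j}B^j,
  \qquad a_j=\frac{(\lambda)_j}{j!},\quad x\in\CC^d,
$$
where $A\ge B\ge0$ are the roots of $T^2-2(x\cdot\bar x)T+|x\cdot x|^2$. At the
points in question $2x\cdot\bar x=1+|\tau|^2+O(1/n)$ and
$x\cdot x=\tau+O(1/n)$, so that $A=1+O(1/n)$ and $B=|\tau|^2+O(1/n)$. Since
$a_j$ is of order $(j+1)^{\lambda-1}$, the right hand side is $O(n^\lambda)$,
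as required.

Thus $V_n$ converges locally uniformly to a holomorphic function $V$. As $Y_n$
is homogeneous, the equation $(4\partial_z\partial_w+\Delta_y)Y_n=0$ reads
$$
 4\big(n-1-\tau\partial_\tau-\eta\cdot\nabla_\eta\big)\partial_\tau V_n
   +n\Delta_\eta V_n=0,
$$
and in the limit $4\partial_\tau V+\Delta_\eta V=0$.

Suppose that the conclusion fails. Then the nonzero binary form
$\varphi|_{y=0}$ has a pair of conjugate nonreal zeros, and one of them is
$(z,w)=(1,\tau_0)$ with $|\tau_0|<1$. For each $\eta$, Hurwitz's theorem gives
$\tau_n\to\tau_0$ such that $\varphi$, hence also $Y_n$, vanishes at
$(z,w,y)=(1,\tau_n,\eta/\sqrt n)$. Therefore $V(\tau_0,\cdot)=0$. By the
differential equation all $\tau$-derivatives of $V$ vanish at $\tau_0$, so
$V=0$ and $v_{j,\a}^n\to0$ for all $j$ and $\a$. On the other hand,
$$
 U_{I,n}(\theta,\eta)=\sum_{j,\a}v_{j,\a}^n
   \big(1-\|\eta\|^2/n\big)^{(n-|\a|)/2}\eta^\a e^{-i(2j+|\a|)\theta}.
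$$
Each Fourier coefficient in $\theta$ involves a fixed finite set of pairs
$(j,\a)$, so it tends to zero locally uniformly. Hence $U_I=0$, contrary to
$M(\g)>0$.
\end{proof}

\begin{lem}\label{lem:reflect}
If $\varphi$ has a simple zero along $\g$ at the point $p$, then
$M(\s_p\g)=M(\g)$.
\end{lem}

\begin{proof}
Choose $g$ with $\g=\g_g$ and $\g_g(0)=p$. Let $g'=\s_pg$, and denote the
coordinates belonging to $g'$ by $(\theta',y')$. Near $p$ the set
$\Gamma=\{\varphi=0\}\cap S^{d-1}$ is a smooth hypersurface, on which either
$y$ or $y'$ can serve as coordinates. Since $\s_p$ fixes its tangent space
pointwise,
$$
  y=y'+O(\|y'\|^2),\qquad \theta-\theta'=Q(y')+O(\|y'\|^3)
  \qquad\hbox{on }\Gamma,
$$
where $Q$ is a real quadratic form. Changing the sign of $\varphi$ if
necessary, we assume that $\g_g$ enters $D=\{\varphi>0\}\cap S^{d-1}$ at $p$.
Then $\g_{g'}$ leaves $D$ at $p$.

Let $\delta$ be so small that $p$ is the only point of $\Gamma$ on the arcs
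$|\theta|\le\delta$ of the two circles, and let
$\a\in C_c^\infty(-\delta,\delta)$ equal $1$ near $0$. Given
$\b\in C_c^\infty(\RR^{d-2})$, define $\b_n$ by
$$
  \b_n(\sqrt n\,y')=e^{-in(\theta-\theta')}\b(\sqrt n\,y)
  \qquad\hbox{on $\Gamma$ near $p$}.
$$
Then $\b_n\to e^{-iQ}\b$ in $C_c^\infty$. For large $n$ the function
$\Phi_{g,n}[\a\b]-\Phi_{g',n}[\a\b_n]$ vanishes on $\Gamma$, and its support
meets $\Gamma$ only near $p$. Since $Y_n$ also vanishes on $\Gamma$, Green's
identity shows that
$$
 \int_DY_n\,\big(\Delta_0+n(n+d-2)\big)
   \big(\Phi_{g,n}[\a\b]-\Phi_{g',n}[\a\b_n]\big)\,d\omega=0 .
$$
In the rescaled coordinates the indicator function of $D$ tends almost
everywhere, on the supports, to that of $\{\theta>0\}$ and of $\{\theta'<0\}$,
respectively. Hence, by \eqref{eq:beam},
$$
 \iint_{\theta>0}U_g\,(L-2i\partial_\theta)(\a\b)
  =\iint_{\theta<0}U_{g'}\,(L-2i\partial_\theta)(\a e^{-iQ}\b).
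$$
By the equation in Lemma \ref{lem:mass}, the left side equals
$2i\int U_g(0,\cdot)\b$ and the right side equals
$-2i\int U_{g'}(0,\cdot)e^{-iQ}\b$. Thus
$U_g(0,\cdot)=-e^{-iQ}U_{g'}(0,\cdot)$.
\end{proof}

These lemmas show that a circle of positive mass has, apart from a set of
measure zero, a finite orbit under reflections. Combining this with Lemma
\ref{lem:billiard}, we obtain the estimate that we need.

\begin{thm}\label{thm:cone}
Let $\varphi$ be a real homogeneous polynomial of degree at least two that is
irreducible over $\RR$. Then
$$
  \lim_{n\to\infty}\frac{\dim\CK_n(\varphi)}{\dim\CH_n^d}=0 .
$$
\end{thm}

\begin{proof}
Let $e_n$ be the positive multiple of $(x_1+ix_2)^n$ that has norm one in
$L^2(d\omega)$, let $e_{g,n}(x)=e_n(g^{-1}x)$, and let $\proj_n$ be the
orthogonal projection onto $\CK_n(\varphi)$. Since $\CH_n^d$ is irreducible
under $O(d)$, Schur's lemma gives
$$
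  \frac{\dim\CK_n(\varphi)}{\dim\CH_n^d}=\int_{O(d)}\|\proj_ne_{g,n}\|^2\,dg .
$$
By dominated convergence it suffices to show that the integrand tends to zero
for almost all $g$.

As $\varphi$ is square-free over $\CC$, the real planes on which its
discriminant vanishes form a set of measure zero. The reflection at a simple
real zero is a local diffeomorphism of the real Grassmannian, its inverse being
the reflection at the same point. Hence the set $\mathcal E$ of real planes
from which a plane of discriminant zero is reached by finitely many such
reflections, possibly none, also has measure zero.

Suppose that the plane of $\g_g$ is not in $\mathcal E$ and that the integrand
does not tend to zero at $g$. Then there are unit vectors
$Y_n\in\CK_n(\varphi)$ with $|\langle Y_n,e_{g,n}\rangle|\ge c>0$ for
infinitely many $n$. Rescaled in the same way as $Y_n$, the function $e_{g,n}$
becomes a normalized multiple of $(1-\|\eta\|^2/n)_+^{n/2}$, which converges in
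$L^2$. Therefore $M(\g_g)>0$. By Lemma \ref{lem:real} all zeros of $\varphi$ in
the plane of $\g_g$ are real. They are simple, so the gradient at each of them
is real and nonzero, and the plane is regular. By Lemma \ref{lem:reflect} the
reflected circles have the same mass, and their planes are not in $\mathcal E$,
so the argument can be repeated. By Lemma \ref{lem:mass} only finitely many
planes occur. Thus the plane of $\g_g$ lies in $\CL(k)$ for some $k$.

If this happens for a set of $g$ of positive measure, then $\varphi$ is a
product of complex linear forms by Lemma \ref{lem:billiard}. Being irreducible
over $\RR$, it is up to sign the product of two conjugate forms. It then has no
simple real zero, a contradiction.
\end{proof}

\section{Hypersurfaces Asymptotic to Hyperplanes}

Let $\psi$ have degree $m\ge1$. For $s\ge1$ define
\begin{equation}\label{eq:Ks}
 \CK_n^s(\psi):=\big\{u_n:\ u\in\CH_{\le n}^d\cap
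     (\psi\,\Pi^d+\Pi_{n-s}^d)\big\}\subset\CK_n(\psi_m).
\end{equation}
In this section we assume that $\psi_m(x)=\prod_{i=1}^m\nu_i\cdot x$, where the
$\nu_i$ are real unit vectors, no two parallel, and that the reflections $\s_i$
in the hyperplanes $\nu_i^\perp$ generate a finite group $W$. In this case
$\CK_n(\psi_m)$ is not small, and we have to use the lower order terms of
$\psi$. We do so by deforming each $\s_i$ into a formal series of operators.

Let $\CA$ be the algebra of operators on $\CH^d$ generated by the derivatives
$\partial_j$ and the rotations $D_{i,j}=x_i\partial_j-x_j\partial_i$. The
pairing $(P,u)\mapsto(P(\partial)u)(0)$ identifies the graded dual of $\CH^d$
with $R=\CC[\zeta]/(\zeta\cdot\zeta)$, which is an integral domain since
$d\ge3$. The transposes of $\partial_j$ and $D_{i,j}$ are $\zeta_j$ and
$\zeta_j\partial_{\zeta_i}-\zeta_i\partial_{\zeta_j}$. Hence the transpose of
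each element of $\CA$ is a differential operator on the cone
$\zeta\cdot\zeta=0$.

\begin{lem}\label{lem:kernel}
If $P\in\CA$ and $P\ne0$, then
$\sum_{n\le N}\dim(\CH_n^d\cap\ker P)=O(N^{d-2})$.
\end{lem}

\begin{proof}
Passing to a homogeneous component, we may assume that $P$ lowers degrees by
exactly $k$. By duality the sum differs by $O(N^{d-2})$ from the dimension of
the kernel of the transpose $P'$ on the elements of $R$ of degree at most
$N-k$. With $z=\zeta_1+i\zeta_2$ we have
$R\subset\CC[z,z^{-1},\zeta_3,\ldots,\zeta_d]$, and on the monomials $\xi^\a$
in $\xi=(z,\zeta_3,\ldots,\zeta_d)$ the operator $P'$ acts by a finite sum
$P'\xi^\a=\sum_\delta p_\delta(\a)\xi^{\a+\delta}$ with polynomials $p_\delta$.
Let $\delta$ be lexicographically largest with $p_\delta\ne0$. The largest
exponent $\a$ of an element of the kernel satisfies $p_\delta(\a)=0$ and
$|\a_j|\le2N$. There are $O(N^{d-2})$ such points in $\mathbb Z^{d-1}$, and the
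dimension of the kernel is the number of largest exponents that occur.
\end{proof}

By the {\it order} and the {\it symbol} $\sym P$ of $P\in\CA$ we mean the order
and the principal symbol of its transpose. A cotangent vector to the cone at
$\zeta$ is a class $x+\CC\zeta$. Thus a symbol is a function of a null line
together with a direction vector $\zeta$. The operator $\partial_j$ has order
$0$ and symbol $\zeta_j$, and $D_{i,j}$ has order $1$ and symbol
$x_i\zeta_j-x_j\zeta_i$. Symbols multiply, so $\CA$ has no zero divisors. It is
Noetherian, as a quotient of an enveloping algebra, and therefore has a division
ring of fractions $\DD$. For a left $\CA$-module $\CM$, the kernel of
$\CM\to\DD\otimes_\CA\CM$ consists of the elements annihilated by some nonzero
$P\in\CA$; see \cite[Chapters 1 and 2]{MR}. Orders, symbols and the action of
$W$ by conjugation extend to $\DD$ by taking quotients.

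We say that $A=\sum_j\ve^jA_j\in\DD[[\ve]]$ has order at most $k$ if each $A_j$
has order at most $k-j$. Its symbol is then $\sum\ve^j\sym A_j$, summed over
those $j$ for which the order is exactly $k-j$. If $A_0$ has order exactly $k$,
then $A^{-1}$ has order at most $-k$ and symbol $1/\sym A$. The same rules hold
modulo any power of $\ve$.

Put $\psi^\ve(x)=\ve^m\psi(x/\ve)=\psi_m+\ve\psi_{m-1}+\cdots$. Fix $i$ and
choose orthogonal coordinates $(x',x_d)$ with $\nu_i\cdot x=x_d$. By the
implicit function theorem, the equation $\psi^\ve(x',x_d)=0$ has a solution
$$
  x_d=\phi(x')=\sum_{j\ge1}\ve^j\phi_j(x'),
$$
where $\phi_j$ is a homogeneous rational function of degree $1-j$. The series
converges for small $\ve$ wherever $\partial_d\psi_m(x',0)\ne0$. Let $\b_i$
denote the reflection of null lines, and of their direction vectors, in this
branch of $Z(\psi^\ve)$. It reduces to $\s_i$ for $\ve=0$, and it acts on
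symbols through its Taylor series in $\ve$.

For $1\le a<d$ let $X_a=D_{a,d}\partial_d^{-1}\in\DD$. Its symbol is the
coordinate $x_a$ of the point where the line meets $x_d=0$. Direct computation
gives, for $a,b<d$,
\begin{equation}\label{eq:comm}
 [X_a,X_b]=0,\qquad[\partial_b,X_a]=\delta_{a,b},\qquad
 [\partial_d,X_a]=-\partial_a\partial_d^{-1},
\end{equation}
and $D_{a,b}=X_a\partial_b-X_b\partial_a$. Rational functions of
$X=(X_1,\ldots,X_{d-1})$ are therefore well defined, and they commute with
$\s_i$. We define
$$
  E_i:=\sum_{k\ge0}\frac{1}{k!}\,\phi(X)^k\partial_d^k\in1+\ve\DD[[\ve]],
  \qquad S_i:=E_i^{-1}\s_iE_i,
$$
the latter in the skew group ring of $W$ over $\DD[[\ve]]$.

\begin{lem}\label{lem:egorov}
If $A\in\DD[[\ve]]$ has order at most $k$, then so does $S_iAS_i$, and
$\sym(S_iAS_i)=(\sym A)\circ\b_i$.
\end{lem}

\begin{proof}
Write $E=E_i$ and $\widetilde A=E^{-1}AE$. By \eqref{eq:comm},
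$$
 X_aE=EX_a+\phi(X)E\,\partial_a\partial_d^{-1},\qquad
 \partial_aE=E\partial_a+(\partial_a\phi)(X)E\,\partial_d .
$$
Since $\Delta=0$ in $\CA$, it follows that
\begin{equation}\label{eq:tilde}
 \widetilde X_a=X_a+\phi(\widetilde X)\partial_a\partial_d^{-1},\qquad
 \widetilde\partial_a=\partial_a+(\partial_a\phi)(\widetilde X)\partial_d,\qquad
 \widetilde\partial_d^{\,2}=-\sum_{a<d}\widetilde\partial_a^{\,2}.
\end{equation}
As $\phi$ is divisible by $\ve$, the first equation shows by induction on the
power of $\ve$ that $\widetilde X_a$ has order at most $1$. By the second,
$\widetilde\partial_a$ has order at most $0$. The same follows for
$\widetilde\partial_d$ by induction from the third, because
$\partial_dB+B\partial_d$ has the same order as $B$ for $B\in\DD$. The symbols
of these operators define a formal map
$\kappa:(x',\zeta)\mapsto(\widetilde x',\widetilde\zeta)$, where $(x',0)$ is
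the point of the line on $x_d=0$. It is the identity for $\ve=0$, and by
\eqref{eq:tilde}
$$
 \widetilde x'=x'+\phi(\widetilde x')\,\zeta'/\zeta_d,\qquad
 \widetilde\zeta'=\zeta'+\zeta_d\nabla\phi(\widetilde x'),\qquad
 \widetilde\zeta\cdot\widetilde\zeta=0 .
$$
Thus $(\widetilde x',\phi(\widetilde x'))$ is the point where the line meets
the branch, and the entries of $\widetilde\zeta'$ are the products of $\zeta$
with the coordinate tangent vectors there. Both are unchanged by $\b_i$, while
$\widetilde\zeta_d$ changes sign, as it does for $\ve=0$. Hence
$\kappa\circ\b_i=\s_i\circ\kappa$.

An element $A\in\CA$ of order $k$ can be written, by \eqref{eq:comm}, as
$\sum_{|\a|\le k}X^\a c_\a(\partial)$ with rational functions $c_\a$ on the
cone. So $\widetilde A$ has order at most $k$ and symbol $(\sym A)\circ\kappa$.
This extends to quotients and then to series. The map $A\mapsto\widetilde A$ is
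the identity modulo $\ve$, so its inverse is given by a Neumann series and also
preserves orders. The lemma now follows from
$S_i\widetilde AS_i=E^{-1}(\s_iA\s_i)E$ and $\s_i\circ\kappa=\kappa\circ\b_i$.
\end{proof}

If $\s_{i_1}\cdots\s_{i_k}=1$ is a relation in $W$, then $k$ is even and the
product $S_{i_1}\cdots S_{i_k}$ belongs to $1+\ve\DD[[\ve]]$.

\begin{lem}\label{lem:relation}
If $T=S_{i_1}\cdots S_{i_k}\ne1$ for some relation in $W$, then there are
$s\ge1$ and a nonzero $P\in\CA$ that annihilates $\CK_n^s(\psi)$ for every $n$.
\end{lem}

\begin{proof}
Choose $s$ so that $T=1+\ve^{s-1}T'+O(\ve^s)$ with $0\ne T'\in\DD$. Let $J$ be
the set of all pairs $(n,u)$ with $u$ as in \eqref{eq:Ks}, let $\CM=(\CH^d)^J$
be the product module, and let $\MM=\DD\otimes_\CA\CM$. The group $W$ acts on
$\MM$ compatibly with its action on $\DD$. For $(n,u)\in J$ put
$u^\ve=\sum_j\ve^ju_{n-j}$, and collect these series into one element
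$\mathbf u=\sum_j\ve^j\mathbf u_j$ of $\CM[[\ve]]$. Each $u^\ve$ is a multiple
of $\psi^\ve$ modulo $\ve^s$. Hence, in the coordinates attached to $\nu_i$,
\begin{equation}\label{eq:taylor}
  \sum_{k\ge0}\frac1{k!}\,\phi(x')^k\,(\partial_d^k\mathbf u)(x',0)
   =\mathbf u(x',\phi(x'))=O(\ve^s).
\end{equation}

We claim that a finite relation $\sum_kr_k(x')v_k(x',0)=0$, with $v_k\in\CM$
and rational $r_k$, implies $(1+\s_i)\sum_kr_k(X)v_k=0$ in $\MM$. Clearing
denominators, we may assume that the $r_k$ are polynomials. The operator
$\partial_d$ maps $\CH^d$ onto itself, since its transpose is injective. If
$v=\partial_dv'$ in $\CM$, then $X_av$ is represented by $D_{a,d}v'\in\CM$,
whose restriction to $x_d=0$ is $x_av(x',0)$. By iteration, $\sum r_k(X)v_k$ is
represented by a family of harmonic polynomials that vanish on $x_d=0$. Such
polynomials are odd in $x_d$, which proves the claim.

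Applied to the coefficients of \eqref{eq:taylor}, the claim gives
$(1+\s_i)E_i\mathbf u=O(\ve^s)$, that is, $S_i\mathbf u=-\mathbf u+O(\ve^s)$ in
$\MM[[\ve]]$. Therefore $T\mathbf u=\mathbf u+O(\ve^s)$, and so
$T'\mathbf u_0=0$. As $T'$ is invertible, $\mathbf u_0=0$ in $\MM$, which means
that $P\mathbf u_0=0$ in $\CM$ for some nonzero $P\in\CA$. The components of
$\mathbf u_0$ are the elements of the spaces $\CK_n^s(\psi)$.
\end{proof}

\begin{prop}\label{prop:flat}
Under the assumptions of this section, either $\psi(x)=\psi_m(x-a)$ for some
$a\in\CC^d$, or there is an $s\ge1$ such that
$\sum_{n\le N}\dim\CK_n^s(\psi)=O(N^{d-2})$.
\end{prop}

\begin{proof}
If the second alternative fails, then by Lemmas \ref{lem:kernel} and
\ref{lem:relation} the $S_i$ satisfy all relations that hold among the $\s_i$.
By Lemma \ref{lem:egorov}, applied to $\partial_j$ and $D_{i,j}$, so do the
$\b_i$, as power series in $\ve$.

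Choose a null line $\ell_0$ such that all $w\ell_0$, $w\in W$, are regular for
$\psi_m$. For small $\ve$ the lines near them are regular for $\psi^\ve$, and
$\b_1,\ldots,\b_m$ are their reflections, holomorphic in the line and in $\ve$.
Write each $w\in W$ as a word in the $\s_i$ and let $\b_w$ be the same word in
the $\b_i$. The finitely many identities $\b_i\b_w\ell=\b_{\s_iw}\ell$ hold as
power series, hence for all $(\ell,\ve)$ near $(\ell_0,0)$. For a small
$\ve\ne0$, Lemma \ref{lem:billiard} therefore applies to $\psi^\ve$ with
$k=|W|$. No component is a sphere, since $x\cdot x$ does not divide $\psi_m$.
Thus $\psi=\prod_i(\nu_i\cdot x-c_i)$, and the $\b_i$ are affine reflections.
A word in them whose linear part is trivial is a translation that fixes an open
set of null lines, so it is the identity. Consequently they generate a finite
group. This group has a fixed point, which lies on all $m$ hyperplanes of
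$Z(\psi^\ve)=\ve Z(\psi)$, and the first alternative holds.
\end{proof}

\section{Polynomial Solutions of the Dirichlet Problem}

We can now count the data for which a solution of moderate degree exists. The
outcome is that, to leading order, nothing is gained by allowing the solution
to have degree $Cn$ instead of $n$.

\begin{thm}\label{thm:count}
Let $\psi$ be a real polynomial of degree $m\ge1$ and let $C\ge1$. As
$n\to\infty$, the codimension of
$\Pi_n^d\cap(\psi\,\Pi^d+\CH_{\le Cn}^d)$ in $\Pi_n^d$ is at least
$$
  \big(m-2-o(1)\big)\frac{n^{d-1}}{(d-1)!}.
$$
\end{thm}

\begin{proof}
We have
$$
 \dim\Pi_n^d-\dim\psi\,\Pi_{n-m}^d\sim\frac{m\,n^{d-1}}{(d-1)!},\qquad
 \dim\CH_{\le n}^d\sim\frac{2\,n^{d-1}}{(d-1)!}.
$$
If $\psi(x)=\psi_m(x-a)$, we translate so that $a=0$. Comparing homogeneous
parts, we see that the space in the theorem is
$\psi\,\Pi_{n-m}^d+\CH_{\le n}^d$, and the estimate follows.

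In all other cases there is an $s\ge1$ such that
\begin{equation}\label{eq:sparse}
  \sum_{k\le N}\dim\CK_k^s(\psi)=o(N^{d-1}).
\end{equation}
If $\psi_m$ has a real irreducible factor of degree at least two, this follows
from Theorem \ref{thm:cone} and \eqref{eq:Ks}. Otherwise we can normalize
$\psi_m=\prod\nu_i\cdot x$ with real unit vectors $\nu_i$, and we may assume
that $\psi_m$ divides a nonzero harmonic polynomial $Y$. No factor is repeated,
since $Y$ cannot have zero Cauchy data on a hyperplane. Moreover $Y$ is odd
under each $\s_i$, so the group $W$ permutes the finitely many unit normals of
hyperplanes through the origin on which $Y$ vanishes. As $W$ fixes every vector
orthogonal to all $\nu_i$, it is finite. Hence \eqref{eq:sparse} follows from
Proposition \ref{prop:flat}.

Modulo $\psi\,\Pi_{n-m}^d$, the space in the theorem is an image of
$\CH_{\le Cn}^d\cap(\psi\,\Pi^d+\Pi_n^d)$. An element of the latter space of
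degree $k\ge n+s$ has its leading form in $\CK_k^s(\psi)$. The dimension of
that space is therefore at most
$$
  \dim\CH_{\le n+s}^d+\sum_{k\le Cn}\dim\CK_k^s(\psi)
   =\big(2+o(1)\big)\frac{n^{d-1}}{(d-1)!},
$$
which completes the proof.
\end{proof}

It is essential here that $\psi$ is real, as a known example shows (see
\cite{LR}). Let $z=x_1+ix_2$, $w=x_1-ix_2$ and $\psi=(x_3-z^2)^2$ in three
variables, and give $z$, $x_3$, $w$ the weights $1$, $3$, $6$. Then
$\Delta(\psi q)=\partial_3^2(x_3^2q)$ up to terms of lower weight. Hence
$q\mapsto\Delta(\psi q)$ is a bijection that preserves the weighted degree, and
$\Pi_n^3\subset\psi\,\Pi^3+\CH_{\le6n}^3$ although $\psi$ has degree four.

To pass from domains to polynomials we argue as in \cite{R2}, but without
assumptions on the boundary. Let $\Omega$ be a bounded domain that satisfies
(KS). The ideal $\mathcal I$ of real polynomials vanishing on $\partial\Omega$
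is not zero, as one sees from the data $\|x\|^2$. Let $\psi_\Omega$ be the
greatest common divisor of its elements. If $u=f$ on $\partial\Omega$, then
$f-u\in\psi_\Omega\Pi^d$.

\begin{lem}\label{lem:domain}
If $\Omega$ satisfies {\rm(KS)} and $\deg\psi_\Omega\le2$, then $\Omega$ is an
ellipsoid.
\end{lem}

\begin{proof}
Write $\psi=\psi_\Omega$. The polynomials $f/\psi$, $f\in\mathcal I$, have no
common factor, so their common real zeros form an algebraic set $V$ of
dimension at most $d-2$, and $\partial\Omega\subset Z(\psi)\cup V$. Let $G$ be
a component of $\RR^d\setminus Z(\psi)$ that meets $\Omega$. The set
$G\setminus V$ is connected, meets $\Omega$ and misses $\partial\Omega$, so it
lies in $\Omega$. Thus $G$ is bounded and $\psi$ has a local extremum in $G$.
The Hessian of $\psi$ is definite, for otherwise $\psi$ would be constant on a
line through the extremum. So $G$ is an ellipsoid and the only bounded
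component. It follows that $G\setminus V\subset\Omega\subset G$, and in
particular $\partial G\subset\partial\Omega$. The harmonic polynomial that
agrees with $\psi$ on $\partial\Omega$ vanishes on $\partial G$, so it is zero.
Hence $\partial\Omega$ has no point in $G$, and $\Omega=G$.
\end{proof}

Our main result is a consequence of Theorem \ref{thm:count} and this lemma.

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded domain in $\RR^d$, $d\ge3$. Suppose that there is a
constant $C$ such that, for infinitely many $n$, every polynomial of degree at
most $n$ agrees on $\partial\Omega$ with a harmonic polynomial of degree at
most $Cn$. Then $\Omega$ is an ellipsoid.
\end{thm}

\begin{proof}
The domain satisfies (KS), and
$\Pi_n^d\subset\psi_\Omega\Pi^d+\CH_{\le Cn}^d$ for infinitely many $n$. By
Theorem \ref{thm:count}, $\deg\psi_\Omega\le2$, so Lemma \ref{lem:domain}
applies.
\end{proof}

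Let us return to \eqref{eq:ip}. If $\psi\ne0$ is a real polynomial that
vanishes on the boundary of a bounded domain $\Omega$, then \eqref{eq:ip} is an
inner product on real polynomials by the maximum principle. Let $\CV_n^d(\psi)$
be its space of orthogonal polynomials of degree $n$. For an ellipsoid and its
quadratic $\psi$, the map $q\mapsto\Delta(\psi q)$ preserves degrees and carries
$\CV_n^d(\psi)$ onto the orthogonal polynomials of degree $n$ in $L^2(\Omega)$;
on the ball this is computed explicitly in \cite{X}. No other domain admits even
a weak form of this relation.

\begin{cor}
Suppose that, for some $C$ and infinitely many $n$, every real polynomial of
degree at most $n$ belongs to $\bigoplus_{k\le Cn}\Delta(\psi\CV_k^d(\psi))$.
Then $\Omega$ is an ellipsoid and $\psi$ is quadratic.
\end{cor}

\begin{proof}
For such $n$ and real $f\in\Pi_n^d$, write $\Delta f=\Delta(\psi q)$ with
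$\deg q\le Cn$. Then $f-\psi q$ is harmonic and has degree $O(n)$. Apply
Theorems \ref{thm:count} and \ref{thm:main}.
\end{proof}

\section{Domains of Revolution}

When there is an axis of rotation, the condition on the degree can be removed.
Write $x=(t,y)\in\RR\times\RR^{d-1}$, $r=\|x\|$ and $\rho=\|y\|$. Let
$\CR=\CC[t,r^2]$ and $\CR_n=\CR\cap\Pi_n^d$. The space $\Pi^d$ is the direct
sum of the spaces $\CR\,Y(y)$, where $Y$ runs through a homogeneous basis of the
harmonic polynomials in $y$. If $Y$ has degree $l$ and we now put
$\lambda=l+(d-2)/2$, then
$$
  \Delta(fY)=(\Delta_\lambda f)\,Y,\qquad
  \Delta_\lambda=\partial_t^2+\partial_\rho^2+\frac{2\lambda}{\rho}\partial_\rho,
  \qquad f\in\CR .
$$
The kernel $\CH(\lambda)$ of $\Delta_\lambda$ in $\CR$ has the basis
$r^np_n(t/r)$, where $p_n$ is the monic Gegenbauer polynomial with parameter
$\lambda$. We need the following facts \cite[Section 4.7]{Sz}. The zeros of
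$p_n$ are simple, lie in $(-1,1)$ and are not zeros of $p_{n-1}$. At these
zeros $(1-x^2)p_n'(x)=\g_np_{n-1}(x)$, with a constant $\g_n\ne0$. Finally,
\begin{equation}\label{eq:rec}
  p_{k+1}(x)=xp_k(x)-b_kp_{k-1}(x),\qquad
  b_k=\frac{k(k+2\lambda-1)}{4(k+\lambda)(k+\lambda-1)}.
\end{equation}

We also use the classical spheroidal harmonics. Given $c\in\RR$, substitute
\begin{equation}\label{eq:spheroidal}
  t=\xi\eta,\qquad r^2=\xi^2-c(1-\eta^2).
\end{equation}
For $p(x)=x^e\prod_j(x^2-z_j^2)$, where $e\in\{0,1\}$, define
$$
 [p]:=t^e\prod_j\big(t^2-z_j^2r^2-cz_j^2(1-z_j^2)\big)
   =\widehat p(\xi)\,p(\eta),\qquad
 \widehat p(\xi):=\xi^e\prod_j(\xi^2-cz_j^2).
$$
In the coordinates \eqref{eq:spheroidal},
$$
 (\xi^2-c\eta^2)\Delta_\lambda=(\xi^2-c)\partial_\xi^2+(2\lambda+1)\xi\partial_\xi
   +(1-\eta^2)\partial_\eta^2-(2\lambda+1)\eta\partial_\eta .
$$
By Gegenbauer's differential equation $[p_n]\in\CH(\lambda)$. Its leading form
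is $r^np_n(t/r)$, so the $[p_n]$ form another basis of $\CH(\lambda)$.

\begin{prop}\label{prop:rev}
If $\psi\in\CR$ is real and $\Pi^d=\psi\,\Pi^d+\CH^d$, then $\deg\psi\le2$.
\end{prop}

\begin{proof}
Suppose that $m=\deg\psi\ge3$. The hypothesis gives $\CR=\psi\CR+\CH(\lambda)$
for every $l\ge0$. We have
\begin{equation}\label{eq:count2}
 \dim\CR_n-\dim\CR_{n-m}=\frac{mn}{2}+O(1),\qquad
 \dim\big(\CH(\lambda)\cap\CR_n\big)=n+1 .
\end{equation}
Consequently, for each $l$ there are infinitely many $n$ for which some
$u\in\CH(\lambda)$, with leading form $r^np_n(t/r)$, satisfies
\begin{equation}\label{eq:deep}
  u=\psi q+f,\qquad q\in\CR_{n-m},\quad f\in\CR_{n-m-1}.
\end{equation}
Indeed, otherwise $\CR_n\subset\psi\CR+(\CH(\lambda)\cap\CR_{n+m})$ for all
large $n$, contrary to \eqref{eq:count2}. In particular, after normalization,
$\psi_m=r^m\omega(t/r)$, where $\omega(x)=\prod_{i=1}^m(x-x_i)$ divides $p_n$.
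The $x_i$ are distinct points of $(-1,1)$, symmetric about $0$, and we number
them so that $x_1\ne0$.

For homogeneous $h\in\CR$ write $h(x_i)$ for its value at $t=x_i$, $r=1$. On
the curve $\eta=x_i$, an element of $\CR_k$ becomes a polynomial in $\xi$ of
degree at most $k$, in which the coefficient of $\xi^k$ is the value at $x_i$ of
its homogeneous part of degree $k$. A translation by $a$ along the axis adds
$a(1-x_1^2)\omega'(x_1)$ to $\psi_{m-1}(x_1)$, so we may assume that
$\psi_{m-1}(x_1)=0$. The coefficient of $\xi^{m-2}$ in $\psi|_{\eta=x_1}$ is
$\psi_{m-2}(x_1)+\frac c2x_1(1-x_1^2)\omega'(x_1)$, and we choose $c$ to make it
zero. Thus, independently of $l$,
\begin{equation}\label{eq:normal}
  \psi|_{\eta=x_1}\ \hbox{has degree at most $m-3$ in $\xi$}.
\end{equation}

If $u=\sum_jc_j[p_j]$, then
$u|_{\eta=x_i}=\sum_jc_jp_j(x_i)\widehat p_j(\xi)$, where $\widehat p_j$ is
monic of degree $j$. Moreover $[\omega]$ vanishes on all the curves $\eta=x_i$.
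Suppose first that $\psi=[\omega]$. If $u\in\psi\CR+\CR_k$, then
$c_jp_j(x_i)=0$ for $j>k$ and all $i$, so that each term $c_j[p_j]$ with $j>k$
is a multiple of $\psi$. Hence $\CR_k\subset\psi\CR+(\CH(\lambda)\cap\CR_k)$
for all $k$, which contradicts \eqref{eq:count2}.

Therefore $\psi-[\omega]$ has a nonzero leading form $\chi$, of degree $m-s$
with $1\le s\le m$. Since $\deg\chi<m$, the vector $v$ with entries
$$
  v_i=\frac{\chi(x_i)}{(1-x_i^2)\,\omega'(x_i)},\qquad 1\le i\le m,
$$
is not zero. Restrict \eqref{eq:deep} to $\eta=x_i$ and compare the
coefficients of $\xi^{n-s}$. The leading form of $q$ has the value
$p_n'(x_i)/\omega'(x_i)$ at $x_i$, so
$$
  c_{n-s}\,p_{n-s}(x_i)=\chi(x_i)\frac{p_n'(x_i)}{\omega'(x_i)}
   =\g_n\,v_i\,p_{n-1}(x_i).
$$
Running \eqref{eq:rec} backwards from $p_n(x_i)=0$, we find that
$p_{n-s}(x_i)/p_{n-1}(x_i)$ equals $\pi_{s-1}(x_i)$ up to a factor independent
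of $i$, where
$$
  \pi_0=1,\qquad\pi_1=x,\qquad\pi_{j+1}=x\pi_j-b_{n-j}\pi_{j-1}.
$$
It follows that
\begin{equation}\label{eq:prop}
  v_i\,\pi_{s-1}(x_j)=v_j\,\pi_{s-1}(x_i),\qquad 1\le i,j\le m .
\end{equation}

If $s\le2$, then $v_1=0$ by \eqref{eq:normal} while $\pi_{s-1}(x_1)\ne0$, so
\eqref{eq:prop} gives $v=0$. Hence $s\ge3$. Both sides of \eqref{eq:prop} are
rational functions of $n$ and $\lambda$. They agree, for each of infinitely many
$\lambda$, at infinitely many $n$, so they agree identically. Put
$\lambda=\kappa n$ with $\kappa>0$ and let $n\to\infty$. Each $b_{n-j}$ tends to
$b=(1+2\kappa)/(2+2\kappa)^2$, and $\pi_{s-1}$ tends to
$$
  x^{s-1}-(s-2)\,b\,x^{s-3}+\hbox{higher powers of $b$}.
$$
As $b$ takes infinitely many values, the vectors $(x_i^{s-1})$ and
$(x_i^{s-3})$ are both multiples of $v$. They are nonzero, so the first is
$x_1^2$ times the second. The polynomial $x^{s-3}(x^2-x_1^2)$, of degree
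$s-1<m$, then vanishes at $m$ distinct points, which is impossible.
\end{proof}

This proves the conjecture of Khavinson and Shapiro for domains of revolution.

\begin{thm}
Let $\Omega$ be a bounded domain in $\RR^d$, $d\ge3$, that is invariant under
all rotations about a line. If every polynomial agrees on $\partial\Omega$ with
a harmonic polynomial, then $\Omega$ is an ellipsoid.
\end{thm}

\begin{proof}
Take the line as the $t$-axis. The group $SO(d-1)$ preserves the ideal
$\mathcal I$, so it multiplies $\psi_\Omega$ by a real character. This character
is trivial, because the group is compact and connected. Hence
$\psi_\Omega\in\CR$, and the result follows from Proposition \ref{prop:rev} and
Lemma \ref{lem:domain}.
\end{proof}

\end{document}
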